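\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem{Remark}{Remark}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cV{\mathcal{V}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\gr{\operatorname{gr}\mathfrak{g}}
\def\He{\mathit{He}}
\def\p{\partial}

\title{Nonexistence of closed forms for the Blasius and Falkner--Skan boundary layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Blasius function, the solution of $f'''+ff''=0$ with $f(0)=f'(0)=0$ and $f'(\infty)=1$, has no closed form, whether explicit, implicit or parametric. On no interval can it be obtained by finitely many algebraic operations, compositions, inversions, and solutions of implicit equations or of linear differential equations. The same holds for the Falkner--Skan boundary layers with $\beta>-\frac12$, including the stagnation point flows of Hiemenz and Homann. For $\beta\ne0$ it remains true if arbitrary first order algebraic differential equations may be solved as well. The proof shows that a closed form would produce a differentially algebraic first integral, and excludes such integrals by means of the Galois groups of the higher variational equations.
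\end{abstract}

\maketitle

\section{Introduction and main results}

An exact solution of a nonlinear equation can be hard to recognize. The equation $f'''+ff''-\frac32f'^2=0$, for instance, is a form of Chazy's equation. Its general solution has a natural boundary, and yet it is found by inverting a quotient of hypergeometric functions \cite{CO}. A proof that an equation has no exact solution should therefore allow for special functions, and for implicit and parametric representations.

In this paper we give such a proof for the similarity solutions of boundary layer theory. They satisfy the Falkner--Skan equation
\begin{equation}\label{FS}
f'''+ff''+\beta(1-f'^2)=0,\qquad f=f(\eta),
\end{equation}
usually with $f(0)=f'(0)=0$ and $f'(\infty)=1$. The value $\beta=0$ gives Blasius' flow past a flat plate \cite{Bl}, while $\beta=1$ and $\beta=\frac12$ give the stagnation point flows of Hiemenz and Homann. Existence for $\beta\ge0$ was proved by Weyl \cite{We}. For $-0.1988\ldots\le\beta<0$ there are the attached and reversed flows of Hartree and Stewartson, for which $f'\to1$ exponentially \cite{Ha,Hs}.

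For $\beta=-1$, equation \eqref{FS} can be solved with parabolic cylinder functions \cite{YC}. In the cases above, the lack of a formula has led to a large literature on series and approximations, see \cite{Bo}. In particular, Costin and Tanveer \cite{CT} approximated the Blasius function by a polynomial and error functions, with rigorous error bounds. It is often said that no exact formula exists, but we know of no proof. Llibre and Valls \cite{LV} studied invariant algebraic surfaces and first integrals of Darboux type. Conte, Ng and Wu \cite{CNW} determined, for generic parameters, the solutions meromorphic in the whole plane. Neither result excludes a formula in terms of special functions.

\subsection{Closed forms}
Functions of one variable are understood as holomorphic germs at points of $\CC$.

\begin{Definition}
Let $\cC$ be the smallest class of functions which contains the constants and the identity and is closed under the following operations.
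\begin{itemize}
\item[(a)] Differentiation.
\item[(b)] Linear equations: if the matrix $A$ has entries in $\cC$ and $Z'=AZ$, then the entries of $Z$ are in $\cC$.
\item[(c)] Implicit equations: let $\phi_1,\dots,\phi_m\in\cC$, let $Q_1,\dots,Q_m$ be polynomials, and suppose that
\[
Q_i\big(\eta,g_1,\dots,g_m,\phi_1(g_1),\dots,\phi_m(g_m)\big)=0,\qquad 1\le i\le m .
\]
If the Jacobian of the left sides with respect to $(g_1,\dots,g_m)$ is not identically zero along the solution, then the functions $g_i(\eta)$ are in $\cC$.
\end{itemize}
The class $\cC_1$ is defined in the same way, with one more operation.
\begin{itemize}
\item[(d)] First order equations: if $Q(g,g')=0$, where $Q\neq0$ is a polynomial with coefficients in $\cC_1$, then $g\in\cC_1$.
\end{itemize}
We say that $f$ \emph{has a closed form}, and write $f\in\cC$, if its germ at some point is in $\cC$. The notation $f\in\cC_1$ is used in the same way.
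\end{Definition}

Operation (c) includes arithmetic, algebraic equations, composition and inversion, hence also parametric representations. Operation (b) includes integration. Thus $\cC$ contains the elementary functions, the error, Bessel, hypergeometric, Heun and Mathieu functions, elliptic and modular functions, Lambert's function, and everything built from these in finitely many steps.

\subsection{Results}

\begin{Theorem}\label{T1}
Let $\beta>-\frac12$, and let $f$ be a real solution of \eqref{FS} on a half-line, with $f'(+\infty)=1$ and $f'\not\equiv1$. If $\beta<0$, assume that $f'-1=o(\eta^{2\beta})$. Then $f$ has no closed form. If $\beta\ne0$, then $f$ does not even belong to $\cC_1$.
\end{Theorem}

This is a consequence of a statement about all solutions.

\begin{Theorem}\label{T2}
Let $\beta\in\CC$, and assume that $2\beta$ is not a negative integer. A nonconstant solution of \eqref{FS} has a closed form if and only if $f'$ is an algebraic function of $f$. If $\beta\neq0$, the same is true with $\cC_1$ in place of $\cC$.

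The only solutions of $f'''+ff''=0$ with a closed form are the affine functions and $3/(\eta-\eta_0)$.
\end{Theorem}

\begin{Remark}
No condition at the wall is used, so suction, slip and moving walls are covered. The Blasius function does belong to $\cC_1$, because scaling reduces its equation to the first order equation \eqref{Abel} and two quadratures. Theorem \ref{T1} shows that no other wedge flow with $\beta>-\frac12$ admits such a reduction.
\end{Remark}

\begin{Remark}
Theorem \ref{T2} fails for $\beta=-1$. We do not treat the other negative half-integers and integers, which lie outside the range of the flows above. Nor do we consider formulas involving the Painlev\'e transcendents or the Gamma function of a variable argument, or the arithmetic nature of the number $f''(0)$.
\end{Remark}

With $u=f'$ and $\tau=f''$, equation \eqref{FS} corresponds to the vector field
\[
X_\beta=u\,\p_f+\tau\,\p_u-\big(f\tau+\beta(1-u^2)\big)\p_\tau .
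\]
By a \emph{first integral} we mean a nonconstant holomorphic function $H$, on some connected open subset of $\CC^3$, with $X_\beta H=0$. Its \emph{slopes} are the quotients of its first partial derivatives. A function of $(f,u,\tau)$ is \emph{differentially algebraic} if, together with its partial derivatives of all orders, it generates a field of finite transcendence degree. This property passes from $H$ to its slopes. For $H$, and for its slopes taken together, it is unaffected by algebraic changes of coordinates.

The theorems follow from three propositions, proved in \S\S\ref{S2}--\ref{S6}.

\begin{Proposition}\label{P1}
Let $f$ be a solution of \eqref{FS} such that $f,f',f''$ are algebraically independent over $\CC$. If $f\in\cC$, then $X_\beta$ has a differentially algebraic first integral. If $f\in\cC_1$, then $X_\beta$ has a first integral whose slopes are all differentially algebraic.
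\end{Proposition}

\begin{Proposition}\label{P2}
If $2\beta$ is not a negative integer, then $X_\beta$ has no differentially algebraic first integral. If moreover $\beta\ne0$, it has no first integral whose slopes are all differentially algebraic.
\end{Proposition}

\begin{Proposition}\label{P3}
If $2\beta$ is not a negative integer, then there is no solution of \eqref{FS} for which $\CC(f,f',f'')$ has transcendence degree $2$.
\end{Proposition}

The passage from one solution to a first integral goes back to Singer \cite{Si}, for Liouvillian functions and planar fields. The operations (b) and (d) are those in the notion of reducibility of Painlev\'e, Nishioka and Umemura \cite{Ni,Um}, where the independent variable is fixed. Galois groups of higher variational equations were used as obstructions to integrability by Morales-Ruiz, Ramis and Sim\'o \cite{MRS}. Casale \cite{Ca1,Ca2} related Malgrange's pseudogroup to these groups and to differentially algebraic first integrals, and our approach is guided by his. The closest result we know is the irreducibility criterion of Casale and Weil \cite{CW}. It requires an invariant volume form and a first variational group which is not virtually solvable. The latter condition fails along the free stream for the flows of Blasius, Homann and Hiemenz. We prove a different criterion (Lemma \ref{crit}), using only linear differential Galois theory.

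\medskip
\noindent{\bf Proof of Theorems \ref{T1} and \ref{T2}.}
Let $f$ be a nonconstant solution in $\cC$, or in $\cC_1$ if $\beta\neq0$. By Propositions \ref{P1}--\ref{P3}, the field $\CC(f,f',f'')$ has transcendence degree $1$, so $f'$ is algebraic in $f$. Conversely, if $f'=u(f)$ with $u$ algebraic, then $f$ is the inverse function of $\int df/u(f)$ and lies in $\cC$.

Take now $x=f$ as independent variable, and put $n=2\beta$, $v=u^2-1$. Then $dv/dx=2\tau$, and \eqref{FS} becomes
\begin{equation}\label{vM}
u\,v''+xv'-nv=0,\qquad '=d/dx .
\end{equation}
Suppose that the solution in Theorem \ref{T1} had $u$ algebraic in $x$. The Puiseux series at $+\infty$ would begin with $v=Cx^\lambda+\cdots$, where $C\ne0$ and $\lambda<0$, and \eqref{vM} forces $\lambda=n$. This is impossible for $\beta\ge0$, and contradicts the hypothesis for $\beta<0$. Theorem \ref{T1} follows.

Finally let $\beta=0$, so that $(uu')'+xu'=0$, and let $u$ be algebraic and nonconstant. In the Puiseux series of $u$ at infinity, the two terms of the equation can cancel only if $u=-x^2/3+\cdots$. A next term $Cx^\mu$ would require $\mu^2+2=0$, which has no rational root. Hence $u=-x^2/3$ and $f=3/(\eta-\eta_0)$. \qed

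\section{First integrals from closed forms and proof of Proposition \ref{P1}}\label{S2}

\subsection{Flags of differential forms}
Let $K\ni\eta$ be a field of meromorphic germs at a point, finitely generated over $\CC$, and let $\Omega_K$ be its space of K\"ahler differentials over $\CC$. A \emph{flag} for $K$ is a sequence $\theta_1,\dots,\theta_\ell$ of square matrices with entries in $\Omega_K$, with three properties.
\begin{itemize}
\item[(i)] All entries are sent to $0$ by the map $a\,db\mapsto ab'$.
\item[(ii)] The entries and $d\eta$ span $\Omega_K$.
\item[(iii)] Modulo the ideal generated by the entries of $\theta_1,\dots,\theta_{j-1}$, either $d\theta_j+\theta_j\wedge\theta_j\equiv0$ (a \emph{linear step}), or $\theta_j$ is a single form and $d\theta_j\equiv\alpha\wedge\theta_j$ for some $\alpha$ (a \emph{first order step}).
\end{itemize}
By (i) and (ii), every $a\in K$ satisfies $a'\in K$ and $da\equiv a'd\eta$ modulo the flag.

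\begin{Lemma}\label{flag}
Every germ in $\cC_1$ lies in a field with a flag. For a germ in $\cC$, all the steps can be taken linear.
\end{Lemma}

\begin{proof}
The field $\CC(\eta)$ has the empty flag, and a compositum of fields has the concatenation of their flags. We check the four operations. For (a) there is nothing to prove.

For (b), let $K$ contain the entries of $A$. Adjoin the entries of a fundamental matrix $Z$, and append $\theta=Z^{-1}(dZ-AZ\,d\eta)$. Then $d\theta+\theta\wedge\theta=-Z^{-1}(dA\wedge d\eta)Z$, which vanishes modulo the flag of $K$.

For (c), let $\phi_i$ lie in a field $K_i$ with a flag. If $g_i$ is not constant, composition with $g_i$ embeds $K_i$ in the meromorphic germs at the base point. Let $K$ be generated by $\eta$ and the images of these fields, and concatenate the images of the flags. Properties (i) and (iii) are preserved. Modulo these forms, $\Omega_K$ is spanned by $d\eta$ and the $dg_i$, and $d(\phi_i(g_i))\equiv\phi_i'(g_i)\,dg_i$. Differentiating $Q_i=0$ and inverting the Jacobian shows that each $dg_i$ is congruent to a multiple of $d\eta$. This is (ii).

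For (d), let $K$ contain the coefficients of $Q$. The field $K(g,g')$ is algebraic over $K(g)$, so its differentials are spanned by $\Omega_K$ and $dg$. Append $\theta=dg-g'd\eta$. Then (ii) holds, and therefore $d\theta=d\eta\wedge dg'\equiv\alpha\wedge\theta$.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}
Let $K\ni f$ have a flag, and let $D=d/d\eta$. The constants of $D$ in $K$ are the complex numbers. View $K$ as the function field of a smooth affine variety $W$. The map $\pi=(f,f',f''):W\to\CC^3$ is dominant and sends $D$ to $X_\beta$.

Let $\cD_j$ be the space of derivations of $K$ on which $\theta_1,\dots,\theta_j$ vanish. By (iii) each $\cD_j$ is closed under brackets. Moreover $\cD_0$ contains all derivations and $\cD_\ell=KD$. So there is a first index $j\geq1$ for which $d\pi(\cD_j)$ has rank less than $3$. Put
\[
\theta=\theta_j,\qquad \cD=\cD_{j-1},\qquad \cV=\cD\cap\ker d\pi .
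\]
We have
\begin{equation}\label{neq}
\theta(\cV)\ne\theta(\cD),
\end{equation}
since otherwise $\cD=\cV+\cD_j$ and $d\pi(\cD_j)=d\pi(\cD)$.

Shrink $W$ so that all these objects are regular and of constant rank, and so that $\p_f,\p_u,\p_\tau$ have regular lifts $V_1,V_2,V_3\in\cD$. Let $S$ be a small connected leaf of $\cD$ through a general point $w$. Then $\pi|_S$ is a submersion and $D$ is tangent to $S$. The restrictions to $S$ of the regular functions on $W$ generate a finitely generated field $K_S$, which is stable under the $V_i$.

\emph{Case 1: $\theta$ is a first order step.} By \eqref{neq}, $\theta(\cV)=0$ and $\theta|_S\ne0$. By Frobenius' theorem, $\theta|_S$ is a multiple of $dh$ for some nonconstant $h$ on $S$. This function is constant along $D$ and along the fibres of $\pi|_S$. Hence $h=H\circ\pi$ for a first integral $H$. The slopes of $H$ pull back to the quotients $\theta(V_i)/\theta(V_k)\in K_S$. All their derivatives pull back to elements of $K_S$, so they are differentially algebraic.

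\emph{Case 2: $\theta$ is a linear step, of size $m\times m$.} For $V,V'\in\cD$,
\begin{equation}\label{MC}
\theta([V,V'])=V\theta(V')-V'\theta(V)+[\theta(V),\theta(V')].
\end{equation}
If $V\in\cV$ then $[D,V]\in\cV$, because $D$ preserves $\CC(f,f',f'')$. As $\theta(D)=0$, \eqref{MC} gives $D\theta(V)=\theta([D,V])$. Thus the subspace $\theta(\cV)$ of $\mathfrak{gl}_m(K)$ is stable under $D$, and its reduced echelon basis has constant entries. So $\theta(\cV)=K\otimes\fh$ with $\fh\subset\mathfrak{gl}_m(\CC)$. Applying \eqref{MC} to elements of $\cV$ on which $\theta$ is constant shows that $\fh$ is a Lie subalgebra.

On $S$ the form $\theta$ is flat, so $\theta=g^{-1}dg$ with $g(w)=1$. Take a basis $A_1,\dots,A_N$ of $\mathfrak{gl}_m(\CC)$ in which $A_{r+1},\dots,A_N$ span $\fh$, and write
\[
g=e^{s_1A_1}\cdots e^{s_NA_N},\qquad s_i(w)=0 .
\]
Along a fibre of $\pi|_S$ we have $g^{-1}dg\in\fh$. Hence $g$ stays in one coset of the local group of $\fh$, and $s_1,\dots,s_r$ are constant. They are also constant along $D$. By \eqref{neq} one of them is not constant on $S$, and it equals $H\circ\pi$ for a first integral $H$.

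The relation $\theta=g^{-1}dg$ expresses the $ds_i$ as combinations of the entries of $\theta$, with coefficients rational in the entries of the matrices $e^{s_kA_k}$. So the field generated over $K_S$ by these entries and by the $s_i$ is stable under $V_1,V_2,V_3$. It is finitely generated and contains the pullbacks of $H$ and all its derivatives. Hence $H$ is differentially algebraic.

If $f\in\cC$, only Case 2 occurs. \qed

\section{A criterion based on the variational equations}\label{S3}

\subsection{The Lie algebra $\fg$}\label{S31}
Consider a rational vector field $X=\p_x+P^1\p_{y_1}+P^2\p_{y_2}$, where $P=(P^1,P^2)$ is regular and zero on $y=0$ for generic $x$. Let
\[
Y(x;c)=\sum_{|\alpha|\ge1}Y_\alpha(x)\,c^\alpha,\qquad c=(c_1,c_2),
\]
be a formal solution of $Y'=P(x,Y)$ with invertible linear part, the $Y_\alpha$ being holomorphic near a regular point $x_0$. We write $\p_j=\p/\p c_j$.

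Let $\cK_k$ be generated over $\CC(x)$ by the $Y_\alpha$ with $|\alpha|\le k$, and let $\cK=\bigcup\cK_k$. Modulo terms of order $k+1$, the monomials in $Y$ satisfy a linear system, and their coefficients form a fundamental matrix. So $\cK_k$ is a Picard--Vessiot extension of $\CC(x)$. Its Galois group $G_k$ acts by substitutions in $c$, and the kernel of the surjection $G_{k+1}\to G_k$ is a vector group.

A \emph{Galois derivation} is a derivation which vanishes on $\CC(x)$ and commutes with $d/dx$. We use the following facts from \cite[Ch.~1]{PS}. The Galois derivations of a Picard--Vessiot extension form the Lie algebra of its group. They extend to any larger Picard--Vessiot extension. An element annihilated by all of them is algebraic over $\CC(x)$.

Let $\delta$ be a Galois derivation of $\cK$, acting on series coefficientwise. Then $\delta Y$, $\p_1Y$ and $\p_2Y$ solve the same linearized equation. Therefore
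\begin{equation}\label{xi}
\delta Y=\xi Y,\qquad \xi=\xi^1\p_1+\xi^2\p_2,\quad \xi^j\in\CC[[c]],\quad\xi(0)=0 .
\end{equation}
These fields form the Lie algebra $\fg=\varprojlim\operatorname{Lie}G_k$. The \emph{leading term} of a field is its homogeneous part of lowest degree. The leading terms of elements of $\fg$ span a graded Lie algebra $\gr$, whose linear part is $\operatorname{Lie}G_1$.

Suppose that $\{\operatorname{diag}(\lambda,1)\}$ is a maximal torus of $G_1$. It lifts compatibly to all $G_k$, since the kernels are unipotent. Averaging linearizes the resulting formal action of $\CC^*$. So, after a change of $c$ tangent to the identity,
\begin{equation}\label{T}
T=c_1\p_1\in\fg .
\end{equation}
We say that $\xi$ has \emph{weight} $a$ if $[T,\xi]=a\xi$. When \eqref{T} holds, $\fg$ contains the weight components of each of its elements.

For fixed $\kappa=(\kappa_1,\kappa_2)$ put
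\[
Z_{a,b}=c_1^ac_2^b\big((b+\kappa_2)\,c_1\p_1-(a+\kappa_1)\,c_2\p_2\big).
\]
A direct calculation gives
\begin{equation}\label{br}
[Z_{a,b},Z_{a',b'}]=\big((a'+\kappa_1)(b+\kappa_2)-(a+\kappa_1)(b'+\kappa_2)\big)Z_{a+a',b+b'} .
\end{equation}
For $\kappa=(1,1)$, $Z_{a,b}$ is the Hamiltonian field of $c_1^{a+1}c_2^{b+1}$.

\subsection{The criterion}

\begin{Lemma}\label{crit}
{\rm(i)} If $\gr$ contains infinitely many homogeneous fields of distinct degrees, no two of them parallel, then $X$ has no differentially algebraic first integral.

{\rm(ii)} If, for some $\kappa$, the set of $(a,b)$ with $Z_{a,b}\in\gr$ is Zariski dense in $\CC^2$, then $X$ has no first integral whose slopes are all differentially algebraic.
\end{Lemma}

\begin{proof}
Let $H$ be a first integral. Let $E$ be the field generated over $M=\CC(x,y_1,y_2)$ by $H$ and its partial derivatives. The domain of $H$ need not meet $y=0$, so we first place $H$ and $Y$ in one field.

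\emph{Step 1.} The substitution $y=Y$ embeds $M$ in $\Lambda=\cK((c_1))((c_2))$. We extend $X$ to $\Lambda$ as the coefficientwise derivative in $x$. We extend $\p_{y_1},\p_{y_2}$ as the combinations of $\p_1,\p_2$ dual to the components of $Y$. Their commutation relations in $\Lambda$ are the same as in $E$, since each bracket is a combination of $\p_1,\p_2$ and is determined by its value on $Y$. For $\delta$ and $\xi$ as in \eqref{xi}, the derivation $\vartheta=\delta-\xi$ of $\Lambda$ vanishes on $M$. It commutes with the $\p_{y_i}$, for the same reason.

Let $\FF$ be the fraction field of $E\otimes_M\Lambda$ modulo a minimal prime. In characteristic zero, minimal primes are stable under derivations. So $X$ and the $\p_{y_i}$ extend to $\FF$, and so does each $\vartheta$, with $\vartheta=0$ on $E$. On $\FF$ define $\p_j=\sum_i(\p_jY^i)\p_{y_i}$ and $\delta=\vartheta+\xi$. Each of $X,\p_1,\p_2,\delta$ commutes with $\p_j$, because the bracket is a $\Lambda$-combination of $\p_{y_1},\p_{y_2}$ which vanishes on $\Lambda$. We have
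\begin{equation}\label{dH}
XH=0,\qquad(\p_1H,\p_2H)\neq0,\qquad \delta H=\xi H .
\end{equation}
Let $\FF_0$ be the common kernel of $\p_1,\p_2$ in $\FF$. We use the standard fact that the constants of a differential field are linearly disjoint from any differential subfield, over the constants of that subfield. In particular $\FF_0\otimes_\CC\CC[[c]]$ embeds in $\FF$, and we can speak of leading terms in this ring.

\emph{Step 2.} Let $q\in\FF$ satisfy $Xq=0$, and suppose that the derivatives $\p^\alpha q$ generate a field of transcendence degree $d<\infty$ over $\Lambda$. We claim that for any Galois derivations $\delta_0,\dots,\delta_d$ there are $a_i\in\FF_0$, not all zero, with
\begin{equation}\label{dep}
\sum a_i\,\delta_iq=0 .
\end{equation}
The $\p^\alpha q$ are constants for $X$. By linear disjointness, they generate a field of transcendence degree $d$ over $\Lambda_0=\CC((c_1))((c_2))$, the field of $X$-constants of $\Lambda$. The $\delta_i$ vanish on $\Lambda_0$, so their restrictions to $\Lambda_0(\p^\alpha q)$ are linearly dependent over $\FF$. Thus the system
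\[
\sum_i a_i\,\p^\alpha(\delta_iq)=0\qquad\text{for all }\alpha
\]
has a nonzero solution in $\FF^{d+1}$. Its solution space is stable under $\p_1$ and $\p_2$, and so has a basis with entries in $\FF_0$. This proves the claim.

We shall apply \eqref{dep} to blocks of $d+1$ fields whose leading terms have distinct degrees. The leading term of $\sum a_i\xi_i$ is then a nonzero multiple of one of these leading terms.

\emph{Step 3: proof of} (i). Suppose that $H$ is differentially algebraic, and take $q=H$. Choose two disjoint blocks of elements of $\fg$ whose leading terms are among the given fields. By \eqref{dH} and \eqref{dep}, we obtain two combinations $\xi,\tilde\xi$ with $\xi H=\tilde\xi H=0$. Hence $\det(\xi,\tilde\xi)=0$, and their leading terms are parallel. This is a contradiction.

\emph{Step 4: proof of} (ii). Suppose that the slopes of $H$ are differentially algebraic. Assume that $\p_2H\ne0$; the other case is symmetric. Step 2 applies to $q=\p_1H/\p_2H$, which is a rational function of a slope with coefficients in $\Lambda$. From \eqref{dH},
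\[
\delta q=\xi^1\p_1q+\xi^2\p_2q+\p_1\xi^2+q\,(\p_1\xi^1-\p_2\xi^2)-q^2\,\p_2\xi^1 .
\]
So for all combinations $\xi$ furnished by \eqref{dep}, the rows
\[
R(\xi)=\big(\xi^1,\ \xi^2,\ \p_1\xi^2,\ \p_1\xi^1-\p_2\xi^2,\ \p_2\xi^1\big)
\]
lie in a fixed hyperplane of $\FF^5$. The determinant of any five of them vanishes. Taking its part of lowest degree, the same holds for the five leading terms.

Put $A=b+\kappa_2$ and $B=-(a+\kappa_1)$. Up to monomial factors in rows and columns, $R(Z_{a,b})$ is
\[
\rho(a,b)=\big(A,\ B,\ aB,\ (a+1)A-(b+1)B,\ bA\big).
\]
These five polynomials in $(a,b)$ are linearly independent: $A$ and $B$ are independent, and the others have quadratic parts $-a^2$, $2ab$, $b^2$. By Zariski density we can therefore choose, one at a time, infinitely many $Z_{a,b}\in\gr$ with distinct values of $a+b$, such that any five of the rows $\rho(a,b)$ are independent. Indeed, each new point has only to avoid finitely many algebraic curves. Five disjoint blocks from this sequence give a contradiction.
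\end{proof}

\section{The free stream and proof of Proposition \ref{P2} for $\beta\ne0,\frac12$}\label{S4}

We apply \S\ref{S3} to $X=X_\beta/u$ along the line $u=1$, $\tau=0$, with $x=f$. Throughout, $n=2\beta$ is not a negative integer. The coefficients of $(u-1,\tau)$ and of $(v,v')$ generate the same fields $\cK_k$. Since $u=\sqrt{1+v}$, equation \eqref{vM} reads
\begin{equation}\label{Lv}
\cL v:=v''+xv'-nv=-\Big(\frac v2-\frac{v^2}8+\cdots\Big)v'' .
\end{equation}

\begin{Lemma}\label{G1}
If $n\notin\mathbb Z$, then $G_1=GL_2$. If $n\ge0$ is an integer, then $\cL$ has a polynomial solution $p$ and a second solution $\phi$ such that, for $v=c_1\phi+c_2p+\cdots$, the Lie algebra of $G_1$ is spanned by $c_1\p_1$ and $c_1\p_2$.
\end{Lemma}

\begin{proof}
The solutions of $\cL v=0$ are entire, so $G_1$ is connected. The Wronskian is a multiple of $e^{-x^2/2}$, so $\det G_1=\CC^*$. An invariant line is spanned by a solution $re^Q$, with $r$ and $Q$ polynomials. Comparing leading terms, it is either a polynomial of degree $n$, or $e^{-x^2/2}$ times a polynomial of degree $-n-1$. For $n\notin\mathbb Z$ neither exists, so $G_1\supset SL_2$. For an integer $n\geq0$ only the first exists. Then $G_1$ fixes $p$ and is not diagonalizable, which gives the result.
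\end{proof}

\begin{Lemma}\label{Ham}
If $n\ne0,1$, then for some $m\ge2$ the algebra $\gr$ contains the Hamiltonian fields of all forms of degree $m+1$.
\end{Lemma}

\begin{proof}
\emph{Case 1: $n\notin\mathbb Z$.} We show that $m=2$ works. The quadratic vector fields are the sum of two nonisomorphic irreducible $\mathfrak{sl}_2$-modules: the Hamiltonian fields, and the fields $l(c)(c_1\p_1+c_2\p_2)$ with $l$ linear. If the claim fails, then by Lemma \ref{G1} all quadratic fields in $\gr$ are of the second kind.

Write $v=v_1+v_2+\cdots$, with $v_j$ homogeneous of degree $j$ in $c$. A Galois derivation which vanishes on $\cK_1$ then satisfies $\delta v_2=l(c)v_1$. So it annihilates the cubic form $I=v_1v_2'-v_1'v_2$. The kernel of $G_2\to G_1$ is connected, hence the coefficients of $I$ lie in $\cK_1$. Write $-2I=\sum_{j=0}^3b_jv_1^{3-j}v_1'^{\,j}$ with $b_j\in\cK_1$. By \eqref{Lv}, $(-2I)'+x(-2I)=v_1^2v_1''$. Using $v_1''=nv_1-xv_1'$, this becomes
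\begin{equation}\label{sys}
\begin{aligned}
b_0'+xb_0+nb_1&=n, &\qquad b_1'+3b_0+2nb_2&=-x,\\
b_2'-xb_2+2b_1+3nb_3&=0, & b_3'-2xb_3+b_2&=0 .
\end{aligned}
\end{equation}
The reductive group $G_1$ acts algebraically on the finite dimensional affine space of solutions of \eqref{sys} in $\cK_1^4$, and so has a fixed point. This is a rational solution. In \S\ref{A1} we show that there is none.

\emph{Case 2: $n\ge2$ is an integer.} Normalize $c$ so that \eqref{T} holds. It suffices to show that $\fg$ has a nonzero element of weight $-1$. Such an element has the form $a(c_2)\p_1$. Its leading term is a multiple of $c_2^m\p_1$, with $m\ge2$ by Lemma \ref{G1}. This is a Hamiltonian field, and its repeated brackets with $c_1\p_2\in\gr$ give all Hamiltonian fields of the same degree.

Suppose that there is no such element. Then all fields in $\fg$ are tangent to $c_1=0$. Replace $x$ by $ix$. Equation \eqref{Lv} keeps its form, with $\cL v=v''-xv'+nv$, and we may take for $p$ the monic Hermite polynomial $\He_n$. Write $v(x;0,c_2)=c_2p+c_2^2p_2+c_2^3p_3+\cdots$. Then
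\begin{equation}\label{p23}
\cL p_2=-\tfrac12pp'',\qquad \cL p_3=-\tfrac12(pp_2''+p''p_2)+\tfrac18p^2p'' .
\end{equation}
Every Galois derivation acts on this series as a field $a(c_2)\p_2$, and $a=O(c_2^2)$ because $\delta p=0$. Hence
\begin{equation}\label{dp}
\delta p_2\in\CC p,\qquad\delta p_3\in\CC p+\CC p_2 .
\end{equation}

Let $\langle\cdot\rangle$ be the mean for the standard Gaussian measure. Suppose that, for some $j$, $\cL p_j$ is a polynomial and $\delta p_j$ is a polynomial for all $\delta$. We claim that $\langle p\,\cL p_j\rangle=0$. The function $J=e^{-x^2/2}(pp_j'-p'p_j)\in\cK$ satisfies $J'=e^{-x^2/2}p\,\cL p_j$. Therefore
\[
J=(\text{polynomial})\cdot e^{-x^2/2}+\langle p\,\cL p_j\rangle\int e^{-x^2/2}dx+\text{const}.
\]
If the mean is not zero, then $\int e^{-x^2/2}dx\in\cK$. This integral is transcendental over $\CC(x,e^{-x^2/2})$, so some Galois derivation sends it to $1$ and annihilates $e^{-x^2/2}$. Then $\delta J$ is a nonzero constant. But $\delta J$ is a polynomial times $e^{-x^2/2}$, by the definition of $J$. This proves the claim.

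By \eqref{p23} and \eqref{dp}, the claim applies to $j=2$. For even $n$ this is a contradiction, since $\langle p\,\cL p_2\rangle\neq0$ by \S\ref{A2}. For odd $n$, the first equation in \eqref{p23} has a polynomial solution, so $p_2$ is a polynomial plus a multiple of $\phi$. The derivation corresponding to $T$ annihilates $p_2$ and sends $\phi$ to $\phi$, so $p_2$ is a polynomial. The claim now applies to $j=3$. But $\langle p\,\cL p_3\rangle<0$ by \S\ref{A2}.
\end{proof}

The Poisson brackets of forms of degrees $e\geq1$ and $m+1$ span a nonzero $SL_2$-invariant space of forms of degree $e+m-1$, hence the whole space. So $\gr$ contains the Hamiltonian fields of all forms of degrees $2+j(m-1)$, $j\ge1$. The corresponding exponents $(a,b)$ are Zariski dense, and Lemma \ref{crit}(ii) proves Proposition \ref{P2} for $\beta\neq0,\frac12$.

\section{The flows of Blasius and Homann and end of proof of Proposition \ref{P2}}\label{S5}

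\subsection{A second invariant curve}
For $n=0$ and $n=1$ we use the variables
\[
t=\frac{f^2}u,\qquad z=\frac1{u^2},\qquad y=s+n(z-1),\qquad\text{where } s=\frac{2f\tau}{u^2}.
\]
The change from $(f,u,\tau)$ to $(t,y,z)$ is algebraic. Along solutions, the operator $f\,d/df$ sends $t$, $y$, $z$ to $t(2-s/2)$, $(1-n-s-t)y$, $-sz$. Hence
\begin{equation}\label{tyz}
\frac{dy}{dt}=\frac{2(1-n-s-t)\,y}{t(4-s)},\qquad\frac{dz}{dt}=-\frac{2sz}{t(4-s)},\qquad s=n+y-nz .
\end{equation}
In this section $\cK$ and $\fg$ refer to \eqref{tyz} along the curve $y=z=0$. The linear part of the formal solution is
\[
y=c_1t^{(2-4n)/(4-n)}e^{-2t/(4-n)},\qquad z=c_2t^{-2n/(4-n)} .
\]
So $\operatorname{Lie}G_1=\CC T$, and we may assume \eqref{T}.

The planes $y=0$ and $z=0$ are invariant. They correspond to smooth formal curves in the $c$-plane, tangent to the axes and invariant under $\fg$. Invariance under $T$ forces these curves to be the axes. Thus $y/c_1$ and $z/c_2$ are units of $\cK[[c]]$, and each $\xi\in\fg$ has the form
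\[
\xi=\alpha(c)\,c_1\p_1+\gamma(c)\,c_2\p_2 .
\]

\begin{Lemma}\label{lead}
Let $\kappa=(0,\frac n4-1)$. The leading term of a nonzero $\xi\in\fg$ of weight $a\ge1$ is a multiple of $Z_{a,b}$ for some $b\ge0$.
\end{Lemma}

\begin{proof}
The density $\varrho=t^{-n/2}(4-s)\,y^{-1}z^{n/4-2}$ satisfies
\[
\p_t\varrho+\p_y(\varrho\,dy/dt)+\p_z(\varrho\,dz/dt)=0 .
\]
So $\Theta=\varrho^4\,(\det\p(y,z)/\p(c_1,c_2))^4$ does not depend on $t$, and $\Theta=U(c)\,c_1^{-4}c_2^{n-8}$ with $U$ a unit of $\CC[[c]]$. Since $\varrho^4$ is rational, \eqref{xi} gives $0=\delta\Theta=\xi\Theta+4\Theta\operatorname{div}\xi$. For a leading term $c_1^ac_2^b(\alpha_0c_1\p_1+\gamma_0c_2\p_2)$, this says that $a\alpha_0+(b+\frac n4-1)\gamma_0=0$.
\end{proof}

\subsection{The case $\beta=0$}
The first equation in \eqref{tyz} is
\begin{equation}\label{Abel}
\frac{dy}{dt}=P(t,y)=\sum_{j\ge1}P_jy^j,\qquad P_1=\frac{1-t}{2t},\qquad P_j=-\frac{2(t+3)}{4^jt}\quad(j\ge2).
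\end{equation}
Set $c_2=0$, and invert the series $y(t;c_1)$ to obtain $c_1=h(t,y)\in\cK[[y]]$. Put
\[
N=\frac{h_{yy}}{h_y}=N_0+O(y),\qquad R=N_y-\frac{N^2}2=6(r_0+r_1y)+O(y^2).
\]
Thus $R$ is the Schwarzian derivative of $h$. Differentiating $h_t+Ph_y=0$ gives
\[
N_t+PN_y+P_yN+P_{yy}=0,\qquad R_t+PR_y+2P_yR+P_{yyy}=0 .
\]
The lowest coefficients in $y$ satisfy
\begin{gather}
N_0'+P_1N_0+2P_2=0,\label{N0}\\
r_0'+2P_1r_0+P_3=0,\qquad r_1'+3P_1r_1+4P_2r_0+4P_4=0 .\label{r01}
\end{gather}

Neither \eqref{N0} nor the system \eqref{r01} has a rational solution. Such a solution is bounded at infinity and can have a pole only at $t=0$. Equation \eqref{N0} is $tN_0'+\frac12(1-t)N_0=\frac14(t+3)$. It allows no pole, and no constant solves it. The first equation in \eqref{r01} has the unique rational solution $r_0=-(t+4)/(32t)$. The second then reads
\[
64\big(tr_1'+\tfrac32(1-t)r_1\big)=t-1-\frac{12}t .
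\]
This forces $64r_1=A+B/t$. The coefficients of $t$ and $1/t$ give $A=-\frac23$ and $B=-24$. The constant term on the left is then $\frac32(A-B)=35$, not $-1$.

Let $\xi\in\fg$ restrict to $\chi(c_1)\p_1$ on $c_2=0$. With $y$ held fixed we have $\delta h=-\chi(h)$, and therefore
\[
\delta N=-\chi''(h)\,h_y,\qquad\delta R=-\chi'''(h)\,h_y^2 .
\]
Let $\Sigma$ be the set of $a\ge1$ such that $c_1^{a+1}$ occurs in some $\chi$. If $1\notin\Sigma$, then all Galois derivations annihilate $N_0$. So $N_0$ is algebraic, and the mean of its conjugates is a rational solution of \eqref{N0}. If neither $2$ nor $3$ is in $\Sigma$, the same argument applies to $(r_0,r_1)$ and \eqref{r01}. Hence $\Sigma$ contains $1$ and some $a>1$.

For $a\in\Sigma$, taking the component of weight $a$ and using Lemma \ref{lead} gives $Z_{a,0}\in\gr$. By \eqref{br}, $\gr$ then contains $Z_{a,0}=-c_1^a(c_1\p_1+ac_2\p_2)$ for all large $a$. No two of these fields are parallel, and Lemma \ref{crit}(i) proves Proposition \ref{P2} for $\beta=0$.

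\subsection{The case $\beta=\frac12$}
Let $\omega=t^{2/3}z\,s^{-4/3}$, which is $c_2$ times a unit of $\cK[[c]]$. By \eqref{tyz},
\[
\frac d{dt}\log\omega=\frac{8y}{3s(4-s)} .
\]
Write $\log(\omega/c_2)=\sum L_{ij}(t)c_1^ic_2^j$. The $L_{0j}$ are constants. On $c_1=0$ we have $s=1-z$ and $z=c_2t^{-2/3}+O(c_2^2)$, and integrating \eqref{tyz} gives
\[
\p_1y\big|_{c_1=0}=t^{-2/3}e^{-2t/3}\Big(1+c_2\big(\tfrac23t^{1/3}-\tfrac43t^{-2/3}+\text{const}\big)+O(c_2^2)\Big).
\]
Since $1/(s(4-s))=\frac13(1+\frac23z+\cdots)$ there, we obtain
\[
L_{10}'=\tfrac89t^{-2/3}e^{-2t/3},\qquad
L_{11}'=\tfrac{16}{27}\big(t^{-1/3}-t^{-4/3}\big)e^{-2t/3}+\text{const}\cdot L_{10}' .
\]
Let $\cK_*=\CC(t^{1/3},e^{-2t/3})$. Integrating by parts, $L_{11}$ equals $\frac{16}9\int t^{-1/3}e^{-2t/3}dt$ modulo $\cK_*+\CC L_{10}$. With $t=w^3$, a nontrivial combination of $L_{10}$ and $L_{11}$ in $\cK_*$ would give a rational solution of $r'-2w^2r=\lambda+\mu w\ne0$. Such an $r$ would be a polynomial, which is impossible by degree. By the Kolchin--Ostrowski theorem \cite{Ko}, $L_{10}$ and $L_{11}$ are algebraically independent over $\cK_*$. So there are Galois derivations which vanish on $\cK_*$ and for which $\delta L_{10}$, $\delta L_{11}$ are any prescribed constants.

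The field $\xi$ of such a derivation has no linear part. Let $\alpha_{ij},\gamma_{ij}$ be the Taylor coefficients of $\alpha,\gamma$. The coefficients of $c_1$ and $c_1c_2$ in $\delta\log(\omega/c_2)=\xi\omega/\omega$ give
\[
\delta L_{10}=\gamma_{10},\qquad\delta L_{11}=\gamma_{11}+\gamma_{10}L_{01}+\alpha_{01}L_{10} .
\]
As $L_{10}$ is not constant, $\alpha_{01}=0$. Hence $(\gamma_{10},\gamma_{11})$ takes every value in $\CC^2$. Consider the components of weight $1$ for the values $(1,0)$ and $(0,1)$. By Lemma \ref{lead}, their leading terms are nonzero multiples of $Z_{1,0}$ and $Z_{1,1}$.

Let $a,b\geq1$. By \eqref{br}, $[Z_{a,b},Z_{1,0}]$ is a nonzero multiple of $Z_{a+1,b}$. If $a>4b-3$, then $[Z_{a,b},Z_{1,1}]$ is a nonzero multiple of $Z_{a+1,b+1}$. So for each $b\ge1$, $\gr$ contains $Z_{a,b}$ for all large $a$. This set of exponents is Zariski dense, and Lemma \ref{crit}(ii) completes the proof of Proposition \ref{P2}. \qed

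\section{Invariant surfaces and proof of Proposition \ref{P3}}\label{S6}

Invariant surfaces were studied in \cite{LV}; we give a short independent argument. Suppose that $\CC(f,f',f'')$ has transcendence degree $2$. The relations between $f,f',f''$ are then generated by an irreducible polynomial $\Phi(f,u,\tau)$, and $X_\beta\Phi=\lambda\Phi$ for a polynomial $\lambda$. If $f,u,\tau$ are given the degrees $1,2,3$, then $X_\beta$ raises degrees by at most one. So $\lambda=\lambda_0+\lambda_1f$.

On the line $u=1$, $\tau=0$ we have $X_\beta=\p_f$. If $\Phi$ does not vanish identically there, then $\lambda=0$ and $\Phi$ is a first integral, contrary to Proposition \ref{P2}. So $\Phi$ vanishes on the line.

Let $\varphi(x;c)$ be the result of substituting the formal solution of \S\ref{S4} in $\Phi$. Then
\[
\varphi=e(x;c)\,\widehat\varphi(c),\qquad e=\exp\int_{x_0}^x\frac\lambda u\,dx,\qquad\widehat\varphi=\varphi(x_0;\cdot)\in\CC[[c]].
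\]
The part $\widehat\varphi_m$ of lowest degree has $m\ge1$. Extend a Galois derivation $\delta$, in any way, to a derivation of a field containing the coefficients of $e$. We obtain $\xi\varphi=\delta\varphi=(\delta e/e)\varphi$. Taking terms of lowest degree, every field in $\gr$ is tangent to each line of the cone $\widehat\varphi_m=0$.

For $n\ne0,1$ this contradicts Lemma \ref{Ham}, since the Hamiltonian fields of a given degree span the tangent plane at every $c\ne0$.

For $n=0,1$, Lemma \ref{G1} gives $c_1\p_2\in\gr$, so $\widehat\varphi_m$ is a multiple of $c_1^m$. If $v_1$ is the linear part of $v$, then $c_1$ is a constant multiple of $e^{x^2/2}(pv_1'-p'v_1)$. The lowest part of $\varphi$ is a form in $v_1,v_1'$ with polynomial coefficients. Hence $\exp(mx^2/2+\int\lambda\,dx)$ is rational, and $\lambda=-mf$.

Let $\Psi=\tau$ if $n=0$, and $\Psi=f\tau+\frac12(1-u^2)$ if $n=1$. In both cases $X_\beta\Psi=-f\Psi$, so $\Phi/\Psi^m$ is constant by Proposition \ref{P2}. Our solution therefore satisfies $f''=0$ or $f'''=0$. It is a polynomial in $\eta$, and the transcendence degree is at most $1$. This contradiction proves Proposition \ref{P3}. \qed

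\section{Appendix}

\subsection{The system \eqref{sys} has no rational solution for $n\notin\mathbb Z$}\label{A1}
The system has no finite singular point, so a rational solution is polynomial. The last three equations determine $b_2,b_1,b_0$ from $b_3$. If $b_3$ has leading term $bx^d$ with $d\ge1$, then the coefficients of $x^{d+1}$, $x^{d+2}$, $x^{d+1}$ in $b_2$, $b_1$, $b_0$ are
\[
2b,\qquad b,\qquad-\tfrac13(d+2+4n)\,b .
\]
The coefficient of $x^{d+2}$ in the first equation is then $-\frac13(d+2+n)b\ne0$. Hence $b_3=b$ is a constant, and
\[
b_2=2bx,\qquad b_1=b\big(x^2-1-\tfrac32n\big),\qquad b_0=-\tfrac13\big(1+(2+4n)b\big)x .
\]
In the first equation, the coefficient of $x^2$ gives $(n+2)b=-1$. The constant term then gives $-nb(2+\frac32n)=n$. Together these force $n=0$, a contradiction.

\subsection{The means $\langle p\,\cL p_2\rangle$ and $\langle p\,\cL p_3\rangle$}\label{A2}
Let $n\ge2$ be an integer and $p=\He_n$. We use $\cL\He_k=(n-k)\He_k$, $\He_k'=k\He_{k-1}$ and $\langle\He_k\He_l\rangle=k!\,\delta_{kl}$. The product formula
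\[
\He_k\He_l=\sum_r r!\binom kr\binom lr\He_{k+l-2r}
\]
gives $p^2=\sum_{j=0}^na_j\He_{2j}$ and $pp''=\sum_{j=1}^{n-1}d_j\He_{2j}$, where
\[
a_j=\frac{n!^2}{j!^2(n-j)!},\qquad d_j=\frac{j(n-j)}{j+1}\,a_j,\qquad a_{j-1}=\frac{j^2}{n-j+1}\,a_j .
\]
For even $n$, \eqref{p23} gives $\langle p\,\cL p_2\rangle=-\frac12n!\,d_{n/2}\neq0$.

For odd $n$, the polynomial solutions of the first equation in \eqref{p23} are
\[
p_2=\sum_{j=1}^{n-1}\frac{d_j}{2(2j-n)}\He_{2j}+\text{const}\cdot p .
\]
By parity, the last term does not contribute to $\langle p\,\cL p_3\rangle$. Therefore
\[
8\langle p\,\cL p_3\rangle=\langle p^2\cdot pp''\rangle-4\langle p^2p_2''+pp''p_2\rangle=\sum_{j=1}^{n-1}w_j\Big(1-\frac{2jU_j}{2j-n}\Big),
\]
with
\[
w_j=(2j)!\,a_jd_j=n!^2\binom nj^2j(n-j)\cdot\frac1{j+1}\binom{2j}j,\qquad U_j=\frac j{n-j+1}+\frac{n-j}{j+1}.
\]
Pair each $j<n/2$ with $i=n-j$. Then $U_i=U_j=:U>1$. Also $w_i\ge w_j>0$, because the Catalan numbers increase and the other factors are symmetric. The pair contributes
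\[
w_j\Big(1+\frac{2jU}{i-j}\Big)-w_i\Big(\frac{2iU}{i-j}-1\Big)\le 2w_j(1-U)<0 .
\]
Hence $\langle p\,\cL p_3\rangle<0$ for all odd $n\ge3$.

\end{document}
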